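\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[A localization formula for Welschinger invariants]{A localization formula for Welschinger and Gromov--Witten invariants of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider rational curves on blow-ups of the quadric hyperboloid, of fixed degree $a$ over the base of a ruling. The number of blown-up points and the multiplicities are arbitrary. We prove that all the corresponding Welschinger invariants are values of a single linear form on symmetric polynomials in $a$ variables, and that this form is a finite sum of derivatives at fourth roots of unity. The same holds for Gromov--Witten invariants, with square roots of unity.

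We compute the leading terms of both forms. It follows that, for each $a$, the purely real Welschinger invariants of blow-ups at any number of real points are positive whenever the Gromov--Witten invariants are, with finitely many possible exceptions up to trivial modifications. Moreover, the ratio of the complex count to the real one is only polynomial in the arithmetic genus $g$: it is equivalent to $\frac1a\big(g/\binom a2\big)^{a-1}$.
\end{abstract}
\maketitle

\section{Main results}\label{sec:main}

Let $X_{n,q}$ be the blow-up of the quadric hyperboloid $\CP^1\times\CP^1$ at $n$ general real points and $q$ general pairs of conjugate points, and let $X_n=X_{n,0}$. We denote by $B$ and $F$ the classes of the two rulings, by $E_i$ the real exceptional classes, and by $G_j,\overline G_j$ the non-real ones. We consider classes
\begin{equation}\label{eq:class}
\beta=aB+bF-\sum_{i=1}^n m_iE_i-\sum_{j=1}^q l_j(G_j+\overline G_j),
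\end{equation}
and call $a=\beta\cdot F$ the \emph{degree} of $\beta$. We write $|\beta|=c_1\cdot\beta$, and $g(\beta)=\frac12(\beta^2-|\beta|)+1$ for the arithmetic genus.

Suppose that $|\beta|-1=r+2s$ with $r,s\in\Z_{\ge0}$, and fix a generic real tame almost complex structure. The Gromov--Witten invariant $N(\beta)$ is the number of rational curves of class $\beta$ through $r$ real points and $s$ conjugate pairs. The Welschinger invariant $W(\beta;s)$ counts the real ones, with a sign given by the parity of their number of solitary nodes \cite{Wel05}. We put $W(\beta)=W(\beta;0)$.

\begin{rem}
These numbers determine the Welschinger invariants of all real rational surfaces. If the real part is connected and non-empty, the surface becomes some $X_{n,q}$, up to deformation, once a few real points are blown up. The other cases reduce to these by \cite[Theorem 1.8]{Bru21}.
\end{rem}

Let $\Lambda_a=\C[e_1,\dots,e_a]$ be the ring of symmetric polynomials in $x=(x_1,\dots,x_a)$. Here $e_m$ is the $m$-th elementary symmetric polynomial, with $e_0=1$ and $e_m=0$ for $m\notin[0,a]$. We set $p_k=\sum_j x_j^k$ and $x^2=(x_1^2,\dots,x_a^2)$. The maximal ideals $\m_\zeta$ of $\Lambda_a$ correspond to unordered $a$-tuples $\zeta$ of complex numbers.

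Let $Z$ be a finite set of such tuples. A linear form on $\Lambda_a$ has \emph{order at most $k$ on $Z$} if it is a linear combination of partial derivatives of order at most $k$, in the coordinates $e_1,\dots,e_a$, taken at points of $Z$. We need two finite sets:
\begin{itemize}
\item the set $Z_a^\C$ of $a$-tuples with entries in $\{1,-1\}$;
\item the set $Z_a$ of $a$-tuples with entries in $\{1,-1,i,-i\}$ in which $i$ and $-i$ occur equally often.
\end{itemize}

\begin{thm}\label{thm:loc}
For every $a\ge1$ there are linear forms $\theta_a$ and $\nu_a$ on $\Lambda_a$ with the following properties.
\begin{enumerate}
\item The form $\theta_a$ has order at most $a-1$ on $Z_a$, and $\nu_a$ has order at most $2a-2$ on $Z_a^\C$.
\item For all $n,q,r,s\ge0$, and every class \eqref{eq:class} of degree $a$ with $m_i,l_j\ge0$ and $|\beta|-1=r+2s$, one has
\begin{align*}
W(\beta;s)&=\theta_a\Big(p_1^{\,r}\,p_2^{\,s}\prod_i e_{m_i}\prod_j e_{l_j}(x^2)\Big),\\
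N(\beta)&=\nu_a\Big(p_1^{\,r+2s}\prod_i e_{m_i}\prod_j e_{l_j}^{\,2}\Big).
\end{align*}
\end{enumerate}
\end{thm}

Part (2) repackages known formulas. In particular, the surgery of \cite{Bru21} which turns two real blown-up points into a conjugate pair becomes the substitution of $e_l(x^2)$ for $e_l^2$. The content of the theorem is part (1). It says that in each degree finitely many constants give, in closed form, the invariants of all the surfaces $X_{n,q}$ at once.

\begin{cor}\label{cor:rat}
The series
$\sum_{n_1,\dots,n_a\ge0}\theta_a(e_1^{n_1}\cdots e_a^{n_a})\,t_1^{n_1}\cdots t_a^{n_a}$,
which counts real rational curves of degree $a$ with $n_m$ assigned real points of multiplicity $m$, is a rational function. Its denominator divides
\[
\prod_{\zeta\in Z_a}\prod_{m=1}^a\big(1-e_m(\zeta)\,t_m\big)^{a}.
\]
The same holds for $\nu_a$, with $Z_a^\C$ and the exponent $2a-1$.
\end{cor}

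The dominant contributions come from the two points $\pm(1,\dots,1)$, where we determine the terms of top order. Suppose that $a\ge2$ and that all multiplicities lie in $[0,a]$. Define
\begin{align*}
P&=a^{r+s}\prod_i\binom a{m_i}\prod_j\binom a{l_j},\\
L&=\frac{r+4s}{a}+\frac{\sum_i m_i(a-m_i)+4\sum_j l_j(a-l_j)}{a(a-1)},\\
R&=r+\#\{i:\ 0<m_i<a\}.
\end{align*}
Thus $R$ is the number of real conditions that cannot be removed by an elementary transformation.

\begin{thm}\label{thm:asym}
For every $a\ge2$ there is $\rho\in(0,1)$ such that, whenever $L>0$,
\[
W(\beta;s)=\frac{a^{a-2}}{a!}\Big(\frac L{16}\Big)^{a-1}P\cdot\Big(1+O(L^{-1}+\rho^R)\Big).
\]
If $q=s=0$, one also has
\[
N(\beta)=\frac{a^{a-3}}{a!}\Big(\frac L{4}\Big)^{2a-2}P\cdot\Big(1+O(L^{-1})\Big).
\]
The implied constants depend only on $a$.
\end{thm}

\begin{cor}\label{cor:pos}
For every $a\ge2$ there is an integer $g_a$ with the following property. Let $n$ be arbitrary, and let $\beta\in H_2(X_n;\Z)$ have degree $a$, with $|\beta|\ge1$ and $g=g(\beta)\ge g_a$. Then
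\[
W(\beta)>0\iff N(\beta)>0\iff 0\le m_i\le a\ \text{ for all }i.
\]
If these conditions fail, both invariants vanish. If they hold, then
\[
\frac{N(\beta)}{W(\beta)}=\frac1a\left(\frac{2g}{a(a-1)}\right)^{a-1}\Big(1+O(g^{-1})\Big),
\]
uniformly in $n$ and in the multiplicities.
\end{cor}

Hence the proportion of real curves among the rational curves through any generic configuration of real points is at least a constant times $g^{1-a}$, while $N(\beta)$ grows exponentially with $g$. Up to blow-ups and elementary transformations, only finitely many classes of degree $a$ with multiplicities in $[0,a]$ and $|\beta|\ge 1$ have $g<g_a$.

Positivity also survives any number of non-real conditions, provided that a bounded number of real ones remain.

\begin{cor}\label{cor:pairs}
For every $a\ge2$ there is an integer $R_a$ such that the following holds for all $n,q,s$ and all classes of degree $a$ with multiplicities in $[0,a]$.
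\begin{enumerate}
\item If $R\ge R_a$, then $W(\beta;s)>0$.
\item If $R\ge R_a+2$ and $r\ge2$, then $W(\beta;s)>W(\beta;s+1)$.
\item If $q=0$ and $g(\beta)$ is large enough in terms of $a$, then $|W(\beta;s)|<W(\beta;0)$ for all $s\ge1$.
\end{enumerate}
\end{cor}

Positivity of $W(\beta)$ and its logarithmic equivalence with $N(\beta)$ have been studied mostly on del Pezzo surfaces, see \cite{IKS04,IKS15,Bru15}. Itenberg, Kharlamov and Shustin conjectured the logarithmic equivalence for blow-ups of the plane at any number of real points \cite[Conjecture 1]{IKS05}. For these surfaces the invariants can be computed by the recursions of \cite{GP98,HS12,CZ21}. These recursions have coefficients of both signs, and we know of no earlier positivity theorem which allows arbitrarily many multiple points. Corollary \ref{cor:pairs}(2) gives a range in which the monotonicity proposed in \cite[Conjecture 6]{IKS04} is true. It is false in general, see \cite[Section 4]{Bru21}.

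On $\CP^1\times\CP^1$ itself, Cooper and Pandharipande proved the rationality of the generating series of complex Severi degrees for fixed $a$ \cite{CP17}. The real case $a=2$ appears in \cite[Example 4.10]{BRW25}. Finashin and Kharlamov also grade the invariants of a conic bundle by the degree $a$, and study signed sums over all classes of a given degree \cite{FK26}. The shape of Theorem \ref{thm:loc} recalls the formulas of Verlinde and Vafa--Intriligator, which evaluate symmetric polynomials at roots of unity.

\begin{rem}
We do not prove positivity in all classes, nor \cite[Conjecture 1]{IKS05}. That conjecture concerns the multiples of a fixed class, whose degree tends to infinity, whereas our constants depend on $a$.
\end{rem}

The geometric input is one of Solomon's relations, proved by Chen \cite{Che22} and written in terms of Welschinger's signs by Chen and Zinger \cite{CZ21}. We apply it at an auxiliary blown-up point, for all values of the multiplicity at that point. The linear terms of these relations generate exactly the ideal of $Z_a$, and the other terms involve only smaller degrees.

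The relations are established in Section \ref{sec:rel}, and the statements above are proved in Section \ref{sec:proof}. In Section \ref{sec:conj} we propose a conjecture which would imply non-negativity in all classes. Appendix \ref{app} contains closed formulas in degrees $2$ and $3$.

\section{Splitting relations at a multiple point}\label{sec:rel}

\subsection{The forms $\theta_a$ and $\nu_a$}
We use the following standard facts.
\begin{itemize}
\item[(a)] The invariants of $X_n$ are symmetric in the multiplicities. They do not change if one blows up a real point with multiplicity $0$, or replaces a real point constraint by a blown-up point of multiplicity $1$ \cite{GP98,DH18}.
\item[(b)] The invariants of $F$, $E_i$ and $F-E_i$ are equal to $1$. Any other class on $X_n$ with a non-zero invariant has $a\ge1$ and $0\le m_i\le a$. Indeed, positivity of intersections with the spheres of classes $E_i$ and $F-E_i$ gives $0\le m_i\le a$, and by adjunction $bF$ contains no simple curve for $b\ne1$.
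\item[(c)] The invariants are preserved by the reflection in $F-E_1-E_2$, which replaces $(m_1,m_2)$ by $(a-m_2,a-m_1)$. Indeed, elementary transformations at the first two points give a second real blow-down of $X_n$ to the hyperboloid.
\item[(d)] If $r\ge2$ and $E$ is a new real exceptional class, then $W(\beta;s+1)=W(\beta;s)-2W(\beta-2E;s)$, see \cite{Wel05} and \cite[Corollary 2.4]{Bru21}.
\item[(e)] If one blows up either a new conjugate pair or two new real points, then by \cite[Proposition 2.3]{Bru21}
\[
W\big(\beta-l(G+\overline G);s\big)=\sum_{k=-l}^{l}(-1)^k\,W\big(\beta-(l+k)E-(l-k)E';s\big).
\]
\end{itemize}

Let $h=e_{m_1}\cdots e_{m_n}\in\Lambda_a$. If $\sum m_i$ is odd, there is a unique $b$ such that $\beta=aB+bF-\sum m_iE_i$ satisfies $|\beta|=1$, and we set
\[
\theta_a(h)=W(\beta),\qquad \nu_a(h)=N(\beta).
\]
If $\sum m_i$ is even, we set $\theta_a(h)=\nu_a(h)=0$. By (a) and (b), these formulas define linear forms on $\Lambda_a$, and
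\begin{equation}\label{eq:dict}
W(\beta)=\theta_a\Big(p_1^{|\beta|-1}\prod_i e_{m_i}\Big),\qquad
N(\beta)=\nu_a\Big(p_1^{|\beta|-1}\prod_i e_{m_i}\Big)
\end{equation}
for every class on $X_n$ with $a\ge1$ and $|\beta|\ge1$, whatever the integers $m_i$ are. Since
\[
p_2=p_1^2-2e_2\qquad\text{and}\qquad e_l(x^2)=\sum_k(-1)^ke_{l+k}e_{l-k},
\]
facts (d) and (e) give Theorem \ref{thm:loc}(2). Fact (c) reads
\begin{equation}\label{eq:elem}
\theta_a(e_me_{m'}h)=\theta_a(e_{a-m}e_{a-m'}h),
\end{equation}
and likewise for $\nu_a$. Curves of degree $1$ are graphs of rational functions, so
\begin{equation}\label{eq:one}
\theta_1(h)=\nu_1(h)=\tfrac12\big(h(1)-h(-1)\big).
\end{equation}

\subsection{The ideals of $Z_a$ and $Z_a^\C$}
For $\mu\in\Z$, define
\begin{align*}
f_\mu&=p_2e_\mu-p_1(e_{\mu+1}+e_{\mu-1})+(\mu+2)e_{\mu+2}+(a-\mu+2)e_{\mu-2},\\
f_\mu^\C&=p_1e_\mu-(\mu+1)e_{\mu+1}-(a-\mu+1)e_{\mu-1}.
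\end{align*}
Let $e(z)=\prod_j(1+zx_j)$.

\begin{lem}\label{lem:ideal}
One has $\sum_\mu f_\mu z^\mu=e(z)\varphi(z)$ and $\sum_\mu f^\C_\mu z^\mu=e(z)\varphi^\C(z)$, where
\begin{align*}
\varphi(z)&=z(p_3-p_1)-\sum_{k\ge0}(-z)^{k+2}(p_{k+4}-p_k),\\
\varphi^\C(z)&=-\sum_{k\ge0}(-z)^{k+1}(p_{k+2}-p_k).
\end{align*}
The $f_\mu$ generate the ideal $I_a$ of all polynomials vanishing on $Z_a$, and the $f_\mu^\C$ generate the ideal $I_a^\C$ of all polynomials vanishing on $Z_a^\C$.
\end{lem}

\begin{proof}
We have $e'/e=\sum_j x_j/(1+zx_j)$ and $a-ze'/e=\sum_j1/(1+zx_j)$. Hence $e(z)^{-1}\sum f_\mu z^\mu$ is the sum, over $y=x_1,\dots,x_a$, of
\[
y^2-(z+z^{-1})y+\frac{z^{-1}y+z^2}{1+zy}=z(y^3-y)-\frac{z^2(y^4-1)}{1+zy}.
\]
For $f_\mu^\C$ the summand is $y-\frac{y+z}{1+zy}=\frac{z(y^2-1)}{1+zy}$. This proves the two formulas. Since $e(z)$ is an invertible power series, the $f_\mu$ generate the same ideal as the coefficients of $\varphi$.

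Let $A$ be the quotient of $\Lambda_a$ by all the $p_{k+4}-p_k$, $k\ge0$. For a polynomial $\psi(y)$, the class of $\sum_j\psi(x_j)$ in $A$ depends only on $\psi$ modulo $y^4-1$. For each fourth root of unity $\omega$, choose a polynomial $\psi_\omega$ equal to $1$ at $\omega$ and to $0$ at the three other roots. The classes $t_\omega$ of $\sum_j\psi_\omega(x_j)$ generate $A$, because $p_k=\sum_\omega\omega^kt_\omega$ in $A$. All power sums of positive degree of $\psi_\omega(x_1),\dots,\psi_\omega(x_a)$ are equal to $t_\omega$ in $A$. Their elementary symmetric function of degree $a+1$ is zero, so Newton's identities give $\binom{t_\omega}{a+1}=0$. Thus $A$ is a finite product of copies of $\C$, and all its quotients are reduced.

By interpolation, the points of $A$ are the tuples of fourth roots of unity. Among them, the equation $p_3=p_1$ defines $Z_a$. The proof for $Z_a^\C$ is the same, with $y^2-1$ in place of $y^4-1$.
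\end{proof}

\subsection{The relations}
Let $\gamma\in H_2(X_n;\Z)$ with $|\gamma|=4$, and let $v\in H_2(X_n;\Q)$. The relation \cite[Theorem 1, (SWDVV1)]{CZ21}, for one real point, one conjugate pair and both divisors dual to $v$, reads
\begin{equation}\label{eq:sol}
\begin{split}
v^2\,W(\gamma;1)={}&-\tfrac14(v\cdot\gamma)^2N(\gamma/2)
+\sum_{\substack{2\alpha+\beta=\gamma\\|\alpha|=1}}(\alpha\cdot\beta)(v\cdot\alpha)^2N(\alpha)W(\beta)\\
&+\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|=2}}(v\cdot\alpha)(v\cdot\beta)W(\alpha)W(\beta)
-\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|=1}}(v\cdot\alpha)^2W(\alpha)W(\beta).
\end{split}
\end{equation}
The sums are over ordered pairs, and $N(\gamma/2)=0$ if $\gamma$ is not divisible by $2$. We have used that the real structure acts by $-1$ on $H_2(X_n;\Z)$.

Suppose instead that $|\gamma|=2$, that $\gamma$ has degree $a\ge1$, and that $v\cdot\gamma=v\cdot F=0$. The WDVV equation \cite{KM94,GP98} for the divisors $F,F,v,v$ is
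\[
a^2v^2N(\gamma)+\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|=1}}(\alpha\cdot\beta)N(\alpha)N(\beta)\,(F\cdot\alpha)(v\cdot\beta)\big[(F\cdot\alpha)(v\cdot\beta)-(v\cdot\alpha)(F\cdot\beta)\big]=0 .
\]
Using $v\cdot\beta=-v\cdot\alpha$ and symmetrizing, we obtain
\begin{equation}\label{eq:wdvv}
-v^2N(\gamma)=\frac12\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|=1}}(\alpha\cdot\beta)(v\cdot\alpha)^2N(\alpha)N(\beta).
\end{equation}

To translate these sums, we define ring homomorphisms $\Lambda_a\to\Lambda_{a_1}\otimes\Lambda_{a_2}$ by
\begin{align*}
\Delta(e_m)&=\sum_{j+k=m}e_j\otimes e_k&&\text{if }a=a_1+a_2,\\
\Delta'(e_m)&=\sum_{2j+k=m}e_j\otimes e_k&&\text{if }a=2a_1+a_2,
\end{align*}
where $\Lambda_0=\C$. On points, $\Delta$ is the concatenation of two tuples. The map $\Delta'$ first replaces each entry $y$ of the first tuple by the two square roots of $-y$, and then concatenates. Therefore $\Delta$ sends $Z_{a_1}\times Z_{a_2}$ to $Z_a$, and $Z^\C_{a_1}\times Z^\C_{a_2}$ to $Z^\C_a$. Likewise $\Delta'$ sends $Z^\C_{a_1}\times Z_{a_2}$ to $Z_a$.

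If $\alpha$ and $\beta$ have degrees $a_1,a_2$ and multiplicities $j_i,k_i$, then
\begin{equation}\label{eq:inter}
\alpha\cdot\beta=\frac{a_1|\beta|+a_2|\alpha|}2-2a_1a_2+\sum_i\kappa(j_i,k_i),
\qquad \kappa(j,k)=\frac{a_2j+a_1k}2-jk.
\end{equation}
Let $D:\Lambda_a\to\Lambda_{a_1}\otimes\Lambda_{a_2}$ be the linear map determined by
\[
D(hh')=D(h)\Delta(h')+\Delta(h)D(h'),\qquad D(e_m)=\sum_{j+k=m}\kappa(j,k)\,e_j\otimes e_k.
\]
Define $D'$ in the same way from $\Delta'$, summing over $2j+k=m$. Finally, for $a=a_1+a_2$, put
\[
Q_\mu=\sum_{j+k=\mu}\Big(\frac{a_2j-a_1k}{a}\Big)^2e_j\otimes e_k.
\]

\begin{prop}\label{prop:rel}
Let $a\ge2$ and $\mu\in\Z$. For all $h\in\Lambda_a$ one has
\begin{align}
\theta_a(p_1f_\mu h)&=\sum_{a_1+a_2=a}(\theta_{a_1}\otimes\theta_{a_2})\big((1\otimes p_1)\,Q_\mu\,\Delta(p_1h)\big)\notag\\
&\qquad-\sum_{2a_1+a_2=a}(\nu_{a_1}\otimes\theta_{a_2})\big(u\,\Delta'h+u'D'h\big),\label{eq:real}\\
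\nu_a(f^\C_\mu h)&=\frac12\sum_{a_1+a_2=a}(\nu_{a_1}\otimes\nu_{a_2})\big(Q_\mu\,Dh+w\,\Delta h\big).\label{eq:complex}
\end{align}
The sums are over $a_1,a_2\ge1$, and the elements $u,u',w\in\Lambda_{a_1}\otimes\Lambda_{a_2}$ do not depend on $h$.
\end{prop}

\begin{proof}
We may take $h=e_{m_1}\cdots e_{m_n}$. If $\mu+\sum m_i$ is odd, all terms vanish by parity, so we assume that it is even. Blow up one more real point, with exceptional class $E$, and set
\[
\gamma=aB+bF-\mu E-\sum_i m_iE_i,\qquad v=E-\frac\mu aF.
\]
Then $v^2=-1$ and $v\cdot\gamma=v\cdot F=0$.

Choose $b$ so that $|\gamma|=4$. Relation \eqref{eq:sol} becomes
\[
W(\gamma;1)=\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|\in\{1,2\}}}(v\cdot\alpha)^2W(\alpha)W(\beta)
-\sum_{\substack{2\alpha+\beta=\gamma\\|\alpha|=1}}(\alpha\cdot\beta)(v\cdot\alpha)^2N(\alpha)W(\beta).
\]
The left side is $\theta_a(p_1p_2e_\mu h)$. Consider the terms in which $\alpha$ or $\beta$ has degree $0$. Since $|\beta|\ge2$, a class $\beta$ of degree $0$ must be $F$ by (b), and then $v\cdot\alpha=0$. A class $\alpha$ of degree $0$ with $v\cdot\alpha\neq0$ must be $E$ or $F-E$, and then $(v\cdot\alpha)^2=1$. By \eqref{eq:dict}, these two classes contribute
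\[
\theta_a\big(p_1^2(e_{\mu+1}+e_{\mu-1})h\big)
\quad\text{and}\quad
\theta_a\big(p_1\big((\mu+2)e_{\mu+2}+(a-\mu+2)e_{\mu-2}\big)h\big)
\]
to the first and the second sum respectively. Moving them to the left gives $\theta_a(p_1f_\mu h)$.

In the other terms, $\alpha$ and $\beta$ have degrees $a_1,a_2\ge1$. Given $a_1$ and $|\alpha|$, a splitting of $\gamma$ is determined by a splitting of each multiplicity. The choices for which the coefficient of $F$ in $\alpha$ would not be an integer are exactly those that give a polynomial of even degree in \eqref{eq:dict}, and they contribute zero. If $\alpha$ has multiplicity $j$ at $E$, then $v\cdot\alpha=j-\mu a_1/a$. In the first sum this produces the factor $Q_\mu$, and the two values of $|\alpha|$ produce
\[
1\otimes p_1^2+p_1\otimes p_1=(1\otimes p_1)\Delta(p_1).
\]
In the second sum we expand $\alpha\cdot\beta$ by \eqref{eq:inter}. The summands $\kappa(j_i,k_i)$ for $i=1,\dots,n$ give a fixed multiple of $D'h$. The constant and the summand attached to $E$ give a fixed multiple of $\Delta'h$. This proves \eqref{eq:real}.

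Now choose $b$ so that $|\gamma|=2$, and use \eqref{eq:wdvv}. The left side is $\nu_a(p_1e_\mu h)$. The splittings in which one class is $E$ or $F-E$ contribute
\[
\nu_a\big(\big((\mu+1)e_{\mu+1}+(a-\mu+1)e_{\mu-1}\big)h\big).
\]
The other non-zero terms have $a_1,a_2\ge1$, and \eqref{eq:inter} turns them into the right side of \eqref{eq:complex}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

A form $\eta$ has order at most $k$ on $Z$ if and only if $\eta=\sum_{\zeta\in Z}\eta^\zeta$, with $\eta^\zeta$ vanishing on $\m_\zeta^{k+1}$. By the Chinese remainder theorem, this means that $\eta$ vanishes on the $(k+1)$-st power of the ideal of $Z$, and the \emph{components} $\eta^\zeta$ are unique. For a fixed polynomial $f$, the form $\eta(f\,\cdot)$ then has order at most $k$ on $Z$, with components $\eta^\zeta(f\,\cdot)$.

\begin{lem}\label{lem:order}
Let $\eta_1,\eta_2$ be forms on $\Lambda_{a_1},\Lambda_{a_2}$, of orders at most $k_1,k_2$ on finite sets $Y_1,Y_2$, and let $u\in\Lambda_{a_1}\otimes\Lambda_{a_2}$. The forms
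\[
h\mapsto(\eta_1\otimes\eta_2)(u\,\Delta h)\qquad\text{and}\qquad h\mapsto(\eta_1\otimes\eta_2)(u\,Dh)
\]
have orders at most $k_1+k_2$ and $k_1+k_2+1$ on the image of $Y_1\times Y_2$. Their components at $\zeta$ are obtained by keeping the terms $\eta_1^{\zeta_1}\otimes\eta_2^{\zeta_2}$ for which $(\zeta_1,\zeta_2)$ maps to $\zeta$. The same holds for $\Delta'$ and $D'$.
\end{lem}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal of a pair $(\zeta_1,\zeta_2)$ with image $\zeta$. The form $\eta_1^{\zeta_1}\otimes\eta_2^{\zeta_2}$ vanishes on $\mathfrak n^{k_1+k_2+1}$. We have $\Delta(\m_\zeta^k)\subset\mathfrak n^k$, and $D(\m_\zeta^{k+1})\subset\mathfrak n^k$ by the Leibniz rule.
\end{proof}

Relation \eqref{eq:real} only controls $\theta_a$ on multiples of $p_1$. The next lemma will remove this restriction.

\begin{lem}\label{lem:div}
Let $\theta$ be any linear form on $\Lambda_a$. If the form $(\theta\otimes\theta_1)\circ\Delta$ on $\Lambda_{a+1}$ has order at most $k$ on $Z_{a+1}$, then $\theta$ has order at most $k$ on $Z_a$.
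\end{lem}

\begin{proof}
Let $\iota_\pm:\Lambda_{a+1}\to\Lambda_a$ be the surjections given by $x_{a+1}=\pm1$. By \eqref{eq:one}, the form $\eta=\theta\circ\iota_+-\theta\circ\iota_-$ has order at most $k$ on $Z_{a+1}$. The ring $\Lambda_a/\iota_\pm(I_{a+1})$ is a quotient of a finite product of fields, and its set of points is $Z_a$. Hence $\iota_\pm(I_{a+1})=I_a$. So a form $\psi$ has finite order on $Z_a$ if and only if $\psi\circ\iota_\pm$ has finite order on $Z_{a+1}$.

Let $J\subset\Lambda_a$ be the ideal of those $f$ for which $\theta(f\,\cdot)$ has finite order on $Z_a$. In any number of variables, define $\lambda_j$ by $\prod_i(t+1-x_i)=\sum_j\lambda_jt^j$. Then
\[
\iota_+(\lambda_j)=\lambda_{j-1},\qquad \iota_-(\lambda_j)=\lambda_{j-1}+2\lambda_j,
\]
and therefore
\[
\eta(\lambda_j^M\,\cdot)=\theta(\lambda_{j-1}^M\,\cdot)\circ\iota_+-\theta\big((\lambda_{j-1}+2\lambda_j)^M\,\cdot\big)\circ\iota_- .
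\]
If $\lambda_{j-1}^M\in J$, it follows that $(\lambda_{j-1}+2\lambda_j)^M\in J$, so that $\lambda_j\in\sqrt J$. Starting from $\lambda_{-1}=0$ we reach $\lambda_a\in\sqrt J$. But $\lambda_a=1$ in $\Lambda_a$. Thus $\theta$ has finite order on $Z_a$.

Let $\zeta\in Z_a$. The component of $\eta$ at $(\zeta,1)$ is $\theta^\zeta\circ\iota_+-\theta^{\zeta'}\circ\iota_-$, where $\zeta'$ is obtained from $\zeta$ by changing one entry $-1$ into $1$. The second term is absent if $\zeta$ has no entry $-1$. By induction on the number of such entries, $\theta^\zeta\circ\iota_+$ vanishes on $\m_{(\zeta,1)}^{k+1}$. The image of this ideal under $\iota_+$ is $\m_\zeta^{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Only part (1) remains. It holds for $a=1$ by \eqref{eq:one}, and we argue by induction, first for $\nu_a$. By Lemma \ref{lem:order}, the right side of \eqref{eq:complex} has order at most $(2a_1-2)+(2a_2-2)+1=2a-3$ on $Z^\C_a$. By Lemma \ref{lem:ideal}, $\nu_a$ vanishes on $I_a^\C\cdot(I_a^\C)^{2a-2}$, as required.

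We turn to $\theta_a$, with $a\ge2$. The two kinds of terms on the right side of \eqref{eq:real} have orders at most
\[
(a_1-1)+(a_2-1)=a-2\qquad\text{and}\qquad(2a_1-2)+(a_2-1)+1=a-2
\]
on $Z_a$. By Lemma \ref{lem:ideal}, the form $\theta_a(p_1\,\cdot)$ has order at most $a-1$ on $Z_a$.

Next we use \eqref{eq:sol} in degree $a+1$ with $v=F$, as Chen and Zinger do for the hyperboloid \cite[Section 4.2]{CZ21}. Let $\gamma$ have degree $a+1$ and multiplicities $m_i$, with $|\gamma|=4$, and put $h=\prod e_{m_i}\in\Lambda_{a+1}$. The left side of \eqref{eq:sol} is zero. In the last sum, the terms with $\alpha$ of degree $a$ add up to
\[
a^2(\theta_a\otimes\theta_1)\big((1\otimes p_1^2)\Delta h\big)=a^2(\theta_a\otimes\theta_1)(\Delta h).
\]
Translating the remaining terms as in Proposition \ref{prop:rel}, we express this as a linear combination of the following forms of $h$.
\begin{itemize}
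\item The forms $(\theta_{a_1}\otimes\theta_{a_2})((p_1\otimes p_1)\Delta h)$ with $a_1+a_2=a+1$ and $a_1,a_2\ge1$, and the forms $(\theta_{a_1}\otimes\theta_{a_2})((1\otimes p_1^2)\Delta h)$ with moreover $a_1<a$. Here $\theta_a$ occurs only through $\theta_a(p_1\,\cdot)$.
\item Forms $(\nu_{a_1}\otimes\theta_{a_2})(u\,\Delta'h+u'D'h)$ with $2a_1+a_2=a+1$ and $a_1,a_2\ge1$.
\item If $a+1=2a_1$, the forms $\nu_{a_1}(\Delta'h)$ and $\nu_{a_1}(p_1\Delta'h)$. They come from $\beta=F$ and from $N(\gamma/2)$.
\end{itemize}
The resulting identity also holds for $h$ of odd degree, since all its terms then vanish. By Lemma \ref{lem:order}, each form in the list has order at most $a-1$ on $Z_{a+1}$. Lemma \ref{lem:div} shows that $\theta_a$ has order at most $a-1$ on $Z_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rat}]
The series is $\theta_a\big(\prod_m(1-t_me_m)^{-1}\big)$. It is therefore a linear combination of derivatives of order at most $a-1$ of this product, taken at points of $Z_a$. The same argument applies to $\nu_a$.
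\end{proof}

Let $\one=(1,\dots,1)$ and $\m=\m_\one$. For $a\ge2$ and $h\in\Lambda_a$, let $\ell(h)$ be the coefficient of $t^2$ in the even function $h(e^t,e^{-t},1,\dots,1)$. Then $\ell$ is a derivation at $\one$, and
\[
\ell(p_k)=k^2,\qquad \ell(e_m)=\binom{a-2}{m-1}=\frac{m(a-m)}{a(a-1)}\binom am,\qquad \ell\big(e_m(x^2)\big)=4\ell(e_m).
\]

\begin{prop}\label{prop:top}
For all $y_1,y_2,\dots\in\m$ one has
\[
\theta_a^\one(y_1\cdots y_{a-1})=c_a\prod_i\ell(y_i),\qquad
\nu_a^\one(y_1\cdots y_{2a-2})=d_a\prod_i\ell(y_i),
\]
where
\[
c_a=\frac{8\,a^{a-3}}{16^a},\qquad d_a=\frac{8\,(2a-2)!\,a^{a-3}}{16^a\,a!}.
\]
\end{prop}

\begin{proof}
For $a=1$ the products are empty, and $c_1=d_1=\frac12$ agrees with \eqref{eq:one}. Let $a\ge2$. Both sides are multilinear on $\m/\m^2$. This space is spanned by the elements $\pi_k=p_k-a$, which satisfy $\Delta\pi_k=\pi_k\otimes1+1\otimes\pi_k$ and $\ell(\pi_k)=k^2$. By Lemma \ref{lem:ideal} it is also spanned by the coefficients of $\varphi$, and by those of $\varphi^\C$. We have
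\begin{equation}\label{eq:values}
\ell(\varphi(z))=\frac{8z}{(1+z)^2},\quad
\ell(\varphi^\C(z))=\frac{4z}{(1+z)^2},\quad
\sum_\mu Q_\mu(\one,\one)z^\mu=\frac{a_1a_2}a\,z(1+z)^{a-2}.
\end{equation}
The last formula, divided by $(1+z)^a$, is the variance of $(a_2j-a_1k)/a$ for independent binomial variables $j,k$ with $a_1,a_2$ trials and parameter $z/(1+z)$.

Take the component at $\one$ of \eqref{eq:real}. The second sum does not contribute, because tuples in the image of $\Delta'$ contain two opposite entries. In the first sum only $\theta^\one_{a_1}\otimes\theta^\one_{a_2}$ contributes. Let $h=\pi_{k_1}\cdots\pi_{k_{a-2}}$. By the bounds on the orders and the induction hypothesis,
\[
(\theta^\one_{a_1}\otimes\theta^\one_{a_2})(u\,\Delta h)=u(\one,\one)\binom{a-2}{a_1-1}c_{a_1}c_{a_2}\prod_ik_i^2
\]
for every $u$. Multiplying by $z^\mu$ and summing over $\mu$, we obtain
\[
a(1+z)^a\,\theta_a^\one(\varphi(z)h)=z(1+z)^{a-2}\sum_{a_1+a_2=a}a_1a_2^2\binom{a-2}{a_1-1}c_{a_1}c_{a_2}\prod_ik_i^2.
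\]
We symmetrize the sum and use \eqref{eq:values}. This gives the first formula of the proposition, with the constant
\[
\frac1{16}\sum_{a_1+a_2=a}a_1a_2\binom{a-2}{a_1-1}c_{a_1}c_{a_2}
=\frac4{16^a}\sum_{a_1+a_2=a}\binom{a-2}{a_1-1}a_1^{a_1-2}a_2^{a_2-2}.
\]
By Cayley's formula, the last sum counts the trees on $a$ labelled vertices which contain a given edge. It equals $2a^{a-3}$, so the constant is $c_a$.

For $\nu_a$, note that $h\mapsto(Dh)(\one,\one)$ is a derivation at $\one$. Its value on $e_m$ is
\[
a_1a_2\left[\binom{a-1}{m-1}-\binom{a-2}{m-2}\right]=a_1a_2\binom{a-2}{m-1},
\]
so it is equal to $a_1a_2\,\ell$. Take the component at $\one$ of \eqref{eq:complex}, with $h=\pi_{k_1}\cdots\pi_{k_{2a-3}}$. The form $\nu^\one_{a_1}\otimes\nu^\one_{a_2}$ has order at most $2a-4$, so it vanishes on $w\,\Delta h$. By the Leibniz rule,
\[
(\nu^\one_{a_1}\otimes\nu^\one_{a_2})(Q_\mu Dh)=Q_\mu(\one,\one)\,(2a-3)\,a_1a_2\binom{2a-4}{2a_1-2}d_{a_1}d_{a_2}\prod_ik_i^2 .
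\]
With \eqref{eq:values}, this gives the second formula, with the constant
\[
\frac{2a-3}{8a}\sum_{a_1+a_2=a}a_1^2a_2^2\binom{2a-4}{2a_1-2}d_{a_1}d_{a_2}
=\frac{8\,(2a-3)!}{16^a\,a\cdot a!}\sum_{a_1+a_2=a}\binom a{a_1}a_1^{a_1-1}a_2^{a_2-1}.
\]
The last sum counts labelled trees with one distinguished oriented edge. It equals $2(a-1)a^{a-2}$, so the constant is $d_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Since $p_1=e_1$ and $p_2=e_1(x^2)$, we have $W(\beta;s)=\theta_a(h)$ with $h=h_1\cdots h_M$, where each $h_i$ is some $e_m$ or $e_m(x^2)$ with $1\le m\le a$. By \eqref{eq:elem} we may delete factors $e_a^2=e_a(x^2)$ until at most one factor has $m=a$. Each of the other factors contributes at least $1/a$ to $L$. Thus $L\ge1/a$ and $M\le aL+1$.

Put $y_i=h_i/h_i(\one)-1\in\m$. These elements range over a finite set depending only on $a$. We have $h(\one)=P$ and $\sum_i\ell(y_i)=L$. By Theorem \ref{thm:loc} and Proposition \ref{prop:top},
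\[
\frac{\theta_a^\one(h)}P=\sum_{\substack{S\subset\{1,\dots,M\}\\|S|\le a-1}}\theta_a^\one\Big(\prod_{i\in S}y_i\Big)
=c_a\frac{L^{a-1}}{(a-1)!}+O(L^{a-2}).
\]
Both $\theta_a$ and $h$ are odd under $x\mapsto-x$, so $\theta_a^{-\one}(h)=\theta_a^\one(h)$. The two points $\pm\one$ therefore give the main term and the error $O(L^{-1})$.

Any other $\zeta\in Z_a$ has two distinct entries, and all its entries have modulus $1$. For $0<m<a$, the monomials of $e_m$ do not all take the same value at $\zeta$. Hence there is $\rho\in(0,1)$ such that $|e_m(\zeta)|\le\rho\binom am$ for all such $m$ and $\zeta$. All the factors satisfy $|h_i(\zeta)|\le h_i(\one)$, so
\[
\theta_a^\zeta(h)=\sum_{|S|\le a-1}\theta_a^\zeta\Big(\prod_{i\in S}\big(h_i-h_i(\zeta)\big)\Big)\prod_{i\notin S}h_i(\zeta)
=O\big(L^{a-1}\rho^RP\big).
\]
This proves the first formula. The same computation for $\nu_a$ gives the main term $2d_aL^{2a-2}P/(2a-2)!$, with relative error $O(L^{-1}+\rho^R)$. When $q=s=0$ we have $L\le R/2$, so $\rho^R=O(L^{-1})$.
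\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
If some multiplicity lies outside $[0,a]$, both invariants vanish by (b). Otherwise, substituting $r=2a+2b-1-\sum m_i$ in the definition of $L$ gives
\[
a(a-1)L=2g+(2a+1)(a-1).
\]
Since $R\ge2L$, the statement follows from Theorem \ref{thm:asym}. If $g<g_a$, then $L$ is bounded, and so is the number $M$ in the previous proof. This gives the finiteness claim made after the corollary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
We always have $L\ge R/a$, so (1) follows from Theorem \ref{thm:asym}. By (d), the difference in (2) equals $2W(\beta-2E;s)$, which is positive by (1).

For (3), let $L_0,P_0,R_0$ be the values of $L,P,R$ at $s=0$. Then $R=R_0-2s$, $P=a^{-s}P_0$ and $L\le2L_0$. If $R\ge R_a$, we conclude by (1) and (2). Otherwise $s>(R_0-R_a)/2$, which tends to infinity with $g$. Theorem \ref{thm:asym} gives $|W(\beta;s)|=O(a^{-s})\,W(\beta;0)$, and the result follows.
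\end{proof}

\section{A possible connection to representations of symmetric groups}\label{sec:conj}

Corollary \ref{cor:pos} leaves open finitely many classes in each degree. We expect that no negative value occurs, for a stronger reason. Let $s_\lambda\in\Lambda_a$ be the Schur polynomial of a partition $\lambda$ with at most $a$ parts.

\begin{conj}\label{conj}
One has $\theta_a(s_\lambda)\ge0$ for all $a$ and $\lambda$.
\end{conj}

Products of elementary symmetric polynomials are non-negative combinations of Schur polynomials, so the conjecture implies that $W(\beta)\ge0$ for every class on every $X_n$. Put $n=2a+2b-1$, and let $\sigma_s$ be a product of $s$ disjoint transpositions in the symmetric group on $n$ letters. By the Frobenius formula,
\[
W(aB+bF;s)=\sum_{|\lambda|=n}\theta_a(s_\lambda)\,\chi^\lambda(\sigma_s).
\]
The Welschinger invariants of the hyperboloid would thus be character values of a genuine representation of dimension $W(aB+bF)$.

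\begin{exa}
The conjecture holds for $a\le2$. For $a=2$ and odd $\delta=\lambda_1-\lambda_2$, formula \eqref{eq:two} below gives
\[
\theta_2(s_\lambda)=\frac{\delta+1}{192}\Big(\delta(\delta+2)-9+6(-1)^{(\delta-1)/2}\Big).
\]
This is $0$ for $\delta=1,3$, and positive for $\delta\ge5$.
\end{exa}

\begin{exa}
Let $a=b=3$. The values of $\theta_3$ on $e_1^{11-2k}e_2^k$, for $k=0,\dots,4$, are $1086$, $240$, $48$, $8$ and $1$. Its values on $e_1^8e_3$ and $e_1^6e_2e_3$ are $8$ and $1$. The other monomials of degree $11$ correspond to classes of negative genus. The resulting character is
\[
17\chi^{(11)}+10\chi^{(10,1)}+7\chi^{(9,2)}+2\chi^{(8,3)}+\chi^{(7,4)}+\chi^{(9,1,1)}+\chi^{(8,2,1)}.
\]
\end{exa}

\appendix
\section{Closed formulas in degrees 2 and 3}\label{app}

In small degree, a few easy values determine the constants of Theorem \ref{thm:loc}.

\subsection{Degree 2}
Let $n$ be odd. By \eqref{eq:elem}, $\theta_2(e_1^ne_2^k)$ does not depend on $k$. On $Z_2$ the function $e_1$ takes the values $0$ and $\pm2$. Theorems \ref{thm:loc} and \ref{thm:asym} therefore give
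\[
\theta_2(e_1^n)=(n+c)2^{n-6}+c'\delta_{n,1}.
\]
The classes with $n=1,3$ have negative genus, so $c=-3$ and $c'=\frac1{16}$. Hence, for a polynomial $h(e_1,e_2)$ which is odd in $e_1$,
\begin{equation}\label{eq:two}
\theta_2(h)=\frac1{64}\Big(2\frac{\partial h}{\partial e_1}-3h\Big)(2,1)+\frac1{16}\frac{\partial h}{\partial e_1}(0,1).
\end{equation}
The last term sits at $x=(i,-i)$, so fourth roots of unity do occur. In particular, for $r+2s=2b+3$,
\[
W(2B+bF;s)=2^{r+s-6}(r+4s-3)+(-2)^{s-4}\delta_{r,1}.
\]
For $b=2$ this gives the familiar values $8,6,4,2$.

\subsection{Degree 3}
On $Z_3$ the function $e_1$ takes the values $\pm1$ and $\pm3$. So for $b\ge-2$ we have $W(3B+bF)=9^bU(b)+V(b)$, where $U$ and $V$ are polynomials of degree at most $2$. By Theorem \ref{thm:asym}, the leading coefficient of $U$ is $27/128$. The five other coefficients are determined by the values $0,0,0,1,48$ at $b=-2,\dots,2$, the last of which comes from the degree $2$ formula by exchanging the rulings. We obtain
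\[
W(3B+bF)=\frac{3^{2b+3}(16b^2-12b+5)+16b^2-20b-135}{2048}.
\]
For $b=3$ and $b=4$ this gives the known values $1086$ and $18424$, which were not used to derive it.

\end{document}
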